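\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[A short proof of subconvexity for $\GL_2\times\GL_2$]
{A short proof of subconvexity for twists of $\GL_2\times\GL_2$ $L$-functions}
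\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhu's bound
$$L(1/2,f\otimes g\otimes\chi)\ll_{f,g,\varepsilon}q^{9/10+\varepsilon}$$
for cusp forms $f,g$ of level one and primitive characters $\chi$ of conductor $q=p^n$. The proof works for every conductor $q$ and gives the exponent $3/4+\theta/2$, where $\theta$ is any exponent towards the Ramanujan conjecture. It is a classical version of Venkatesh's period method, and consists of one unfolding, one Hecke relation and one use of Cauchy's inequality. The only exponential sums that occur are a Gauss sum and a Ramanujan sum.
\end{abstract}

\maketitle

\section{Introduction}

For an $L$-function of analytic conductor $\mathcal Q$, the functional equation bounds the central value by $\mathcal Q^{1/4+\varepsilon}$. The subconvexity problem asks for a smaller exponent. For Rankin--Selberg convolutions on $\GL_2\times\GL_2$ it has been solved in great generality (see \cite{KMV}, \cite{HM}, \cite{MV}), but the proofs are long. This paper treats the character twists of a fixed convolution, for which a few pages suffice.

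Fix two cusp forms $f$ and $g$ for $\SL_2(\Z)$, each either holomorphic or Maass, and write $\lambda_f(m)$ and $\lambda_g(m)$ for their normalized Fourier coefficients. For a primitive character $\chi$ modulo $q$ we consider the continuation of
$$
L(s,f\otimes g\otimes\chi)=L(2s,\chi^2)\sum_{m\geq1}\frac{\lambda_f(m)\lambda_g(m)\chi(m)}{m^s}\qquad(\Re s>1).
$$
Its conductor is $q^4$, so convexity gives $q^{1+\varepsilon}$ at $s=1/2$.

Let $\tau$ be the divisor function. We call $\theta\in[0,1/2)$ \emph{admissible} if $|\lambda_u(m)|\leq\tau(m)m^\theta$ whenever $u$ is a Hecke--Maass cusp form for some $\Gamma_0(M)$ and $(m,M)=1$. The value $1/4$ is admissible by Gelbart and Jacquet \cite{GJ}, and $7/64$ by Kim and Sarnak \cite{KS}.

\begin{theorem}\label{main}
Let $f$ and $g$ be as above and let $\theta$ be admissible. For every $q\geq1$, every primitive character $\chi$ modulo $q$ and every $\varepsilon>0$,
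$$
L(1/2,f\otimes g\otimes\chi)\ll_{f,g,\varepsilon}q^{3/4+\theta/2+\varepsilon}.
$$
In particular, $L(1/2,f\otimes g\otimes\chi)\ll_{f,g,\varepsilon}q^{9/10+\varepsilon}$ for $q=p^n$, uniformly in the prime $p$ and in $n\geq1$.
\end{theorem}

For odd $p$, the last assertion is the main theorem of Zhu \cite{Zh}. The values $\theta=1/4$ and $\theta=7/64$ give the smaller exponents $7/8$ and $103/128$.

\begin{remark}
Apart from textbook facts, the only input to the proof is an admissible $\theta$. This input is not used in \cite{Zh}, but a weak form of it is enough, since $\theta=3/10$ already gives $9/10$. That value follows from the classical Rankin--Selberg formula $\sum_{m\leq x}|\lambda_u(m)|^2=c_ux+O_u(x^{3/5})$ for newforms $u$. Indeed, differencing gives $\lambda_u(m)\ll_u m^{3/10}$, and one then lets $m$ run through the powers of a prime.
\end{remark}

\subsection{A brief history}
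For general $q$, subconvexity follows from the work of Harcos and Michel \cite{HM} and of Michel and Venkatesh \cite{MV}. Humphries and Yang \cite[Theorem A]{HY} have made the latter explicit by a regularized spectral reciprocity formula; for our family their theorem gives $q^{31/32+\varepsilon}$. For prime $q$, Ghosh \cite{Gh} obtained $q^{27/28+\varepsilon}$ by Jutila's circle method.

For $q=p^n$, Sun \cite{S} proved the bound $p^{3/4}q^{15/16+\varepsilon}$ by the delta method. Zhu \cite{Zh} reached $9/10$ by combining the delta method with conductor lowering, Voronoi and Poisson summation, and both real and $p$-adic stationary phase. Shao and Zhang \cite{SZ} give a hybrid bound. In the $t$-aspect the delta method also yields $9/10$ \cite{HSZ}, while Blomer, Jana and Nelson \cite{BJN} obtain $2/3$ starting from triple product periods.

\subsection{Principle of the proof}
The function $F(z)=f(q^2z)\overline{g(z)}$, suitably normalized, is bounded and has level $q^2$. Its inner product with a finite lattice sum $E_N$ unfolds to a smoothed sum $S(N)$ of $\lambda_f(m)\lambda_g(m)\chi(m)$ of length $N$. For $N\leq q^2$, Cauchy's inequality gives
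$$
S(N)/\sqrt N\ll q^{1+\varepsilon}\|F\|,
$$
which is convexity. Now replace $F$ by $\chi(\ell)T_\ell F$, where $T_\ell$ is the Hecke operator at a prime $\ell\asymp P$. The left side becomes $S(\ell N)/\sqrt{\ell N}$ plus a short sum that can be bounded trivially. The functions $T_\ell F$ are almost orthogonal as long as $P\leq q^{1/2-\theta}$. Averaging over $\ell$ therefore saves $P^{1/2}=q^{1/4-\theta/2}$.

Amplification is due to Duke, Friedlander and Iwaniec \cite{DFI}. The idea of amplifying a product of two forms, applying Cauchy's inequality and regrouping the four resulting factors is due to Venkatesh \cite[\S4]{V}, whose argument is the closest to ours. It was developed in \cite{MV} and \cite{HMN}, and Lemma~\ref{amplifier} below is a classical form of it; see also \cite{Za} and \cite{Mia}. Incomplete Eisenstein series such as $E_N$ are standard as well. The simplification comes from two observations. First, the norm of $E_N$ is controlled by a Ramanujan sum, so no regularization or local test vector computation is needed. Second, we use only one of the two terms of $T_\ell E_N$, so no lower bound for Hecke eigenvalues is needed.

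\section{Preliminaries and Notation}

\subsection{Notation}
We write $z=x+iy$ and $e(x)=e^{2\pi ix}$, and we fix an admissible $\theta$. Implied constants may depend on $f$, $g$ and $\varepsilon$, and $\varepsilon$ may change from line to line. By linearity we may assume that $f$ and $g$ are normalized Hecke eigenforms, so that their coefficients are real. We may also assume that $q$ is large.

Since $\chi$ is primitive, there is a Gauss sum $\mathfrak g$ with $|\mathfrak g|=\sqrt q$ and
\begin{equation}\label{gauss}
\sum_{b\bmod q}\overline\chi(b)e(-bm/q)=\mathfrak g\,\chi(m)\qquad(m\in\Z).
\end{equation}
By Parseval's identity and the usual bound for Ramanujan sums, it follows that
\begin{equation}\label{ramanujan}
\Big|\sum_{a\bmod q}\chi(a)\overline\chi(a+c)\Big|
=\Big|\sum_{\substack{b\bmod q\\(b,q)=1}}e(bc/q)\Big|\leq(c,q).
\end{equation}

\subsection{Hecke operators}
For even $k$ and a real matrix $\gamma=\mat abcd$ of positive determinant, put
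$$
(G|\gamma)(z)=\Big(\frac{|cz+d|}{cz+d}\Big)^kG(\gamma z).
$$
Let $\cA_k(M)$ be the space of bounded measurable functions on the upper half-plane $\mathbb H$ that are fixed by $\Gamma_0(M)$ under this action. We write $\langle G,H\rangle$ for the \emph{mean value} of $G\overline H$ on $\Gamma\backslash\mathbb H$ with respect to $y^{-2}\dd x\dd y$. Here $\Gamma$ is any subgroup of finite index in $\SL_2(\Z)$ that fixes $G\overline H$, and the choice does not matter. We put $\|G\|^2=\langle G,G\rangle$.

For $(m,M)=1$ and $G\in\cA_k(M)$, let
$$
D_mG(z)=G(mz),\qquad T_mG(z)=\frac1{\sqrt m}\sum_{ad=m}\ \sum_{b\bmod d}G\Big(\frac{az+b}d\Big).
$$
Let $T_m^\circ=\sum_{d^2\mid m}\mu(d)d^{-1}T_{m/d^2}$ be the part of $T_m$ with $(a,b,d)=1$. We need the following facts from \cite[\S4.5]{Miy}, whose proofs use only the transformation law. The operators $T_m$ are self-adjoint on $\cA_k(M)$. For primes $\ell_1,\ell_2\nmid M$,
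\begin{equation}\label{product}
T_{\ell_1}T_{\ell_2}=T^\circ_{\ell_1\ell_2}+\delta_{\ell_1=\ell_2}(1+1/\ell_1).
\end{equation}
The sum $T_m^\circ$ involves $\nu(m)=m\prod_{p\mid m}(1+1/p)$ matrices, all of which lie in $\Gamma_0(M)\mat m001\Gamma_0(M)$. Each of them therefore contributes the same amount to an inner product, and
\begin{equation}\label{coset}
\langle T_m^\circ G,H\rangle=\frac{\nu(m)}{\sqrt m}\langle D_mG,H\rangle\qquad(G,H\in\cA_k(M)).
\end{equation}

The next lemma is the well-known mixing property of Hecke correspondences.

\begin{lemma}\label{mixing}
For $A,B\in\cA_0(M)$ and $(m,M)=1$ we have, uniformly in $M$,
$$
\langle D_mA,B\rangle=\langle A,1\rangle\overline{\langle B,1\rangle}+O\big(m^{\theta-1/2+\varepsilon}\|A\|\|B\|\big).
$$
\end{lemma}

\begin{proof}
After subtracting a constant, we may assume that $\langle A,1\rangle=0$. The orthogonal complement of the constants in $L^2(\Gamma_0(M)\backslash\mathbb H)$ decomposes into cusp forms and unitary Eisenstein series \cite[Theorems 4.7, 7.3 and 11.3]{Iw}. On the latter, $T_m$ has eigenvalues $\sum_{ad=m}\omega(a)\overline\omega(d)(a/d)^{it}$, with $t$ real and $\omega$ a Dirichlet character (see \cite{Y}). Hence $T_m$ has norm at most $\tau(m)m^\theta$ on this complement. Thus $\|T_m^\circ A\|\ll m^{\theta+\varepsilon}\|A\|$, and \eqref{coset} gives the claim.
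\end{proof}

\subsection{Cusp forms for $\GL_2$}
From Rankin--Selberg theory \cite[Chapter 5]{IK} we use the estimate
\begin{equation}\label{RS}
\sum_{m\leq X}\big(\lambda_f(m)^2+\lambda_g(m)^2\big)\ll X,
\end{equation}
and the fact that for $q>1$ the function $L(s,f\otimes g\otimes\chi)$ is entire and satisfies the convexity bound
\begin{equation}\label{convexity}
L(s,f\otimes g\otimes\chi)\ll q^2(1+|s|)^2\qquad(\Re s\geq\varepsilon).
\end{equation}

We attach to $f$ a function $\phi\in\cA_{k_1}(1)$ of the form
\begin{equation}\label{fourier}
\phi(z)=\sum_{m\neq0}\frac{\lambda_f(|m|)}{\sqrt{|m|}}W_\phi(my)e(mx),
\end{equation}
with $W_\phi$ real, in one of three ways.
\begin{itemize}
\item[(a)] If $f$ is holomorphic of weight $k_1$, take $\phi=y^{k_1/2}f$. For $t>0$ we have $W_\phi(-t)=0$ and $W_\phi(t)=t^{k_1/2}e^{-2\pi t}=2t^{(k_1+1)/2}K_{1/2}(2\pi t)$.
\item[(b)] If $f$ is a Maass form, take $\phi=f$ and $k_1=0$. For $t>0$ we have $W_f(t)=t^{1/2}K_{i\mu_f}(2\pi t)$ and $W_f(-t)=\epsilon_fW_f(t)$. Here $\epsilon_f=\pm1$, and $\mu_f$ is real because the level is one.
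\item[(c)] If $f$ is a Maass form, we may instead take $\phi=y(i\partial_x+\partial_y)f$ and $k_1=2$. Then $W_\phi(t)=tW_f'(t)-2\pi tW_f(t)$ for $t\neq0$.
\end{itemize}
In each case $T_m\phi=\lambda_f(m)\phi$. We attach $\psi\in\cA_{k_2}(1)$ to $g$ in the same way, and for $t,x>0$ we put
$$
w(t)=W_\phi(t)W_\psi(t)+\chi(-1)W_\phi(-t)W_\psi(-t),\qquad V(x)=\int_x^\infty w(t)\frac{\dd t}{t^2}.
$$

\begin{lemma}\label{weight}
One can choose $\phi$ and $\psi$, depending only on $f$, $g$ and $\chi(-1)$, so that $\widetilde V(s)=\int_0^\infty V(x)x^{s-1}\dd x$ is holomorphic and nonzero for $\Re s>0$, and decays exponentially in vertical strips there.
\end{lemma}

\begin{proof}
Use (a) or (b) for both forms, unless both are Maass forms and $\epsilon_f\epsilon_g\chi(-1)=-1$. In that case use (c) for $f$ and (b) for $g$. The terms containing $W_f'$ then cancel, leaving $w(t)=-4\pi tW_f(t)W_g(t)$. So in every case
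$$
w(t)=Ct^\beta K_{\rho_1}(2\pi t)K_{\rho_2}(2\pi t),\qquad C\neq0,\quad\beta\geq1+|\Re\rho_1|+|\Re\rho_2|.
$$
For $\Re s>0$ and $u=s+\beta-1$, formula \cite[6.576.4]{GR} gives
$$
\widetilde V(s)=\frac1s\int_0^\infty w(t)t^{s-2}\dd t=\frac{C}{8s\pi^u\Gamma(u)}\prod_{\pm,\pm}\Gamma\Big(\frac{u\pm\rho_1\pm\rho_2}2\Big).
$$
The lemma follows from this and Stirling's formula.
\end{proof}

\section{The set-up}

Fix $\phi$ and $\psi$ as in Lemma~\ref{weight}. Let $\cP$ be the set of primes $\ell\in(P,2P]$ that do not divide $q$. For $N>0$ put
$$
S(N)=\sum_{m\geq1}\lambda_f(m)\lambda_g(m)\chi(m)V\Big(\frac mN\Big),\qquad
R(N)=\sum_{\ell\in\cP}\frac{S(\ell N)}{\sqrt{\ell N}}.
$$
Mellin inversion gives $V(x)\ll x^{-1-\varepsilon}$, so \eqref{RS} yields the trivial bound
\begin{equation}\label{trivial}
S(N)\ll N^{1+\varepsilon}\qquad(N>0).
\end{equation}

\begin{proposition}\label{prop}
For $1\leq P\leq q$ and $1\leq N\leq q^2$,
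$$
R(N)\ll q^{1+\varepsilon}\big(P^{1/2}+P^{3/2}q^{\theta-1/2}\big).
$$
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{main}]
Take $P=q^{1/2-\theta}$, so that $|\cP|\gg P/\log q$. By Lemma~\ref{weight} and \eqref{convexity}, the formula
$$
S^*(X):=\sum_{r\geq1}\chi(r)^2S(X/r^2)=\frac1{2\pi i}\int_{(\sigma)}L(s,f\otimes g\otimes\chi)\widetilde V(s)X^s\dd s,
$$
which is clear for $\sigma>1$, holds for all $\sigma>0$. Taking $\sigma=\varepsilon$ gives $S^*(X)\ll q^2X^\varepsilon$. Mellin inversion at $s=1/2$ therefore shows that, for each $\ell\in\cP$,
$$
\widetilde V(1/2)L(1/2,f\otimes g\otimes\chi)=\int_0^\infty\frac{S^*(X)}{\sqrt X}\frac{\dd X}X
=\int_0^{\ell q^2}\frac{S^*(X)}{\sqrt X}\frac{\dd X}X+O\big(q^{1+\varepsilon}P^{-1/2}\big).
$$
Substitute $X=r^2\ell N$ in the $r$th term of $S^*$ and sum over $\ell$. Since $\widetilde V(1/2)\neq0$, we obtain
$$
|\cP|\,|L(1/2,f\otimes g\otimes\chi)|\ll\int_0^{q^2}|R(N)|\Big(\sum_{r\leq q/\sqrt N}\frac1r\Big)\frac{\dd N}N+q^{1+\varepsilon}P^{1/2}.
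$$
The range $N\leq1$ contributes $O(q^\varepsilon P^{3/2})$ by \eqref{trivial}. The range $N\geq1$ contributes $O(q^{1+\varepsilon}P^{1/2})$ by Proposition~\ref{prop}. Hence
\[
L(1/2,f\otimes g\otimes\chi)\ll q^{1+\varepsilon}P^{-1/2}=q^{3/4+\theta/2+\varepsilon}.\qedhere
\]
\end{proof}

It remains to prove Proposition~\ref{prop}.

\subsection{Applying the unfolding method}
Let $k=k_1-k_2$ and
$$
F(z)=\phi(q^2z)\overline{\psi(z)}\in\cA_k(q^2).
$$
For a nonzero row vector $v=(c,d)$, let $h_N[v]$ be the function equal to $\big(|cz+d|/(cz+d)\big)^k$ where $|cz+d|^2\leq Ny$, and to $0$ elsewhere. Directly from the definition,
\begin{equation}\label{transform}
h_N[v]\,|\,\gamma=h_{N\det\gamma}[v\gamma],\qquad h_N[\ell v]=h_{N/\ell^2}[v].
\end{equation}
Define
$$
E_N=\frac12\sum_{\substack{c,d\in\Z\\(c,d)=1}}\overline\chi(cd)\,h_N[cq,d].
$$
Only primitive vectors $(cq,d)$ contribute. At any point there are thus $O(1+N)$ nonzero terms \cite[Lemma 2.10]{Iw}, so $E_N$ is bounded.

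Let $\vol=\frac\pi3\nu(q^2)\ll q^{2+\varepsilon}$ be the area of $\Gamma_0(q^2)\backslash\mathbb H$. Put $\sigma_a=\mat10{aq}1$, and for $G\in\cA_k(q^2)$ write
$$
G^\chi=\sum_{a\bmod q}\chi(a)\,G|\sigma_a^{-1}.
$$

\begin{lemma}\label{unfolding}
For $N>0$ we have $E_N\in\cA_k(q^2)$, and every $G\in\cA_k(q^2)$ satisfies
\begin{equation}\label{unfold}
\vol\cdot\langle G,E_N\rangle=\int_{1/N}^\infty\int_0^1G^\chi(z)\frac{\dd x\dd y}{y^2}.
\end{equation}
Moreover, $\vol\cdot\langle F,E_N\rangle=\mathfrak g\,S(N)$.
\end{lemma}

\begin{proof}
A matrix in $\SL_2(\Z)$ with bottom row $(cq,d)$ has upper left entry inverse to $d$ modulo $q$. It therefore lies in $\sigma_a\Gamma_0(q^2)$ exactly when $a\equiv cd\bmod q$. Let $\Gamma_\infty$ be the stabilizer of $\infty$ in $\SL_2(\Z)$. By \eqref{transform},
$$
E_N=\sum_{a\bmod q}\overline\chi(a)\sum_{\gamma\in\Gamma_\infty\backslash\sigma_a\Gamma_0(q^2)}h_N[0,1]\,|\,\gamma,
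$$
so $E_N\in\cA_k(q^2)$. Here $h_N[0,1]$ is the indicator function of $y\geq1/N$. For each $a$, the images of a fundamental domain for $\Gamma_0(q^2)$ under these $\gamma$ tile $\Gamma_\infty\backslash\mathbb H$, and $G|\gamma^{-1}=G|\sigma_a^{-1}$. This proves \eqref{unfold}.

If $ab\equiv1\bmod q$, then
$$
\begin{pmatrix}q&0\\0&1/q\end{pmatrix}\sigma_a^{-1}
=\begin{pmatrix}q&b\\-a&(1-ab)/q\end{pmatrix}\begin{pmatrix}1&-b/q\\0&1\end{pmatrix},
$$
and the first factor on the right lies in $\SL_2(\Z)$. Hence
$$
F^\chi(z)=\sum_{b\bmod q}\overline\chi(b)\,\phi(z-b/q)\overline{\psi(z)}.
$$
By \eqref{fourier} and \eqref{gauss},
$$
\int_0^1F^\chi(z)\dd x=\mathfrak g\sum_{m\geq1}\frac{\lambda_f(m)\lambda_g(m)\chi(m)}m\,w(my).
$$
Since $\int_{1/N}^\infty w(my)y^{-2}\dd y=mV(m/N)$, the last assertion follows from \eqref{unfold}.
\end{proof}

\subsection{Applying Hecke operators}

\begin{lemma}\label{hecke}
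For a prime $\ell\nmid q$ we have $\sqrt\ell\,T_\ell E_N=\chi(\ell)E_{\ell N}+\ell\,\overline\chi(\ell)E_{N/\ell}$.
\end{lemma}

\begin{proof}
The matrices $\mat\ell001$ and $\mat1b0\ell$, $0\leq b<\ell$, send $(cq,d)$ to $(c'q,d')$, where $(c',d')$ is $(\ell c,d)$ and $(c,bqc+\ell d)$ respectively. In each case $c'd'\equiv\ell cd\bmod q$. The maps $(c,d)\mapsto(c',d')$ identify $\Z^2$ with each of its $\ell+1$ sublattices $\Lambda$ of index $\ell$. So by \eqref{transform},
$$
\sqrt\ell\,T_\ell E_N=\frac{\chi(\ell)}2\sum_\Lambda\ \sum_{(c,d)\text{ primitive in }\Lambda}\overline\chi(cd)\,h_{\ell N}[cq,d].
$$
Let $v$ be primitive in $\Z^2$. Then $\Lambda\cap\Z v$ is generated by $v$ for exactly one $\Lambda$, and by $\ell v$ for the other $\ell$ sublattices. The vectors $v$ contribute $\chi(\ell)E_{\ell N}$, and the vectors $\ell v$ contribute $\ell\chi(\ell)\overline\chi(\ell^2)E_{N/\ell}$.
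\end{proof}

We now introduce the amplified function
$$
\Phi=\sum_{\ell\in\cP}\chi(\ell)\,T_\ell F.
$$
Since $T_\ell$ is self-adjoint, Lemmas~\ref{unfolding} and~\ref{hecke} give the identity
\begin{equation}\label{identity}
\frac{\vol}{\mathfrak g\sqrt N}\langle\Phi,E_N\rangle=R(N)+\sum_{\ell\in\cP}\chi(\ell)^2\frac{S(N/\ell)}{\sqrt{N/\ell}}.
\end{equation}

\section{Cauchy and mixing}

Let $P$ and $N$ be as in Proposition~\ref{prop}. By \eqref{trivial}, the last sum in \eqref{identity} is $O(q^{1+\varepsilon}P^{1/2})$. Cauchy's inequality then gives
\begin{equation}\label{cauchy}
R(N)\ll\frac{\vol}{\sqrt{qN}}\,\|E_N\|\,\|\Phi\|+q^{1+\varepsilon}P^{1/2}.
\end{equation}
We bound the two norms in turn.

\subsection{Estimation of the lattice sum}

\begin{lemma}\label{norm}
For $0<N\leq q^2$ we have $\vol\cdot\|E_N\|^2\leq4\tau(q)qN$.
\end{lemma}

\begin{proof}
We have $(cq,d)\sigma_a^{-1}=((c-ad)q,d)$. Using \eqref{transform} and replacing $c$ by $c+ad$, we find
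$$
E_N^\chi=\frac12\sum_{(c,d)=1}h_N[cq,d]\;\overline\chi(d)\sum_{a\bmod q}\chi(a)\overline\chi(ad+c).
$$
Only $d$ coprime to $q$ contribute, and for these the inner sum has modulus at most $(c,q)$ by \eqref{ramanujan}.

Let $y\geq1/N$. The terms $(c,d)=(0,\pm1)$ contribute at most $q$. Any other term that is nonzero at $z$ satisfies
$$
1\leq|c|\leq q^{-1}\sqrt{N/y},\qquad|cqx+d|\leq\sqrt{Ny}.
$$
For each $c$ this leaves at most $3\sqrt{Ny}$ values of $d$. Since $\sum_{1\leq c\leq X}(c,q)\leq\tau(q)X$, we get
$$
|E_N^\chi(z)|\leq q+3\tau(q)N/q\leq4\tau(q)q.
$$
Now apply \eqref{unfold} with $G=E_N$.
\end{proof}

\subsection{Estimation of the amplified function}

\begin{lemma}\label{amplifier}
We have $\|\Phi\|^2\ll P+P^3q^{2\theta-1+\varepsilon}$.
\end{lemma}

\begin{proof}
The function $F$ is bounded independently of $q$. Expanding the square and using \eqref{product} and \eqref{coset}, we get
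\begin{equation}\label{expand}
\|\Phi\|^2\ll P+P\sum_{\ell_1,\ell_2\in\cP}|\langle D_{\ell_1\ell_2}F,F\rangle|.
\end{equation}
For $m=\ell_1\ell_2$ put
$$
A(z)=\phi(mz)\overline{\phi(z)},\qquad B(z)=\psi(mz)\overline{\psi(z)}.
$$
These functions lie in $\cA_0(m)$ and are bounded independently of $m$. Regrouping the four factors gives
$$
F(mz)\overline{F(z)}=A(q^2z)\overline{B(z)}.
$$
Since $(q,m)=1$, Lemma~\ref{mixing} applies and yields
$$
\langle D_mF,F\rangle=\langle D_{q^2}A,B\rangle=\langle A,1\rangle\overline{\langle B,1\rangle}+O(q^{2\theta-1+\varepsilon}).
$$
By \eqref{product} and \eqref{coset} again, this time at level one,
$$
\langle A,1\rangle=\langle D_m\phi,\phi\rangle\ll P^{-1}\big(1+|\lambda_f(\ell_1)\lambda_f(\ell_2)|\big).
$$
Hence $\sum_{\ell_1,\ell_2}|\langle A,1\rangle|^2\ll1$ by \eqref{RS}, and the same holds for $B$. The sum in \eqref{expand} is therefore $O(1+P^2q^{2\theta-1+\varepsilon})$.
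\end{proof}

\section{The end game}

Insert Lemmas~\ref{norm} and~\ref{amplifier} into \eqref{cauchy}. Since $\vol\ll q^{2+\varepsilon}$, we obtain
$$
R(N)\ll q^\varepsilon\,\vol^{1/2}\|\Phi\|+q^{1+\varepsilon}P^{1/2}
\ll q^{1+\varepsilon}\big(P^{1/2}+P^{3/2}q^{\theta-1/2}\big).
$$
This proves Proposition~\ref{prop}, and with it Theorem~\ref{main}. \qed

\begin{thebibliography}{HMN}

\bibitem[BJN]{BJN} V. Blomer, S. Jana and P. D. Nelson, \emph{The Weyl bound for triple product $L$-functions}, Duke Math. J. \textbf{172} (2023), 1173--1234.

\bibitem[DFI]{DFI} W. Duke, J. Friedlander and H. Iwaniec, \emph{Bounds for automorphic $L$-functions}, Invent. Math. \textbf{112} (1993), 1--8.

\bibitem[GJ]{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{11} (1978), 471--542.

\bibitem[Gh]{Gh} A. Ghosh, \emph{Subconvexity for $GL(1)$ twists of Rankin--Selberg $L$-functions}, arXiv:2303.09646.

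\bibitem[GR]{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of integrals, series, and products}, 7th ed., Academic Press, 2007.

\bibitem[HM]{HM} G. Harcos and Ph. Michel, \emph{The subconvexity problem for Rankin--Selberg $L$-functions and equidistribution of Heegner points. II}, Invent. Math. \textbf{163} (2006), 581--655.

\bibitem[HMN]{HMN} Y. Hu, Ph. Michel and P. D. Nelson, \emph{The subconvexity problem for Rankin--Selberg and triple product $L$-functions}, arXiv:2207.14449.

\bibitem[HSZ]{HSZ} B. Huang, Q. Sun and H. Zhang, \emph{Analytic twists of $\GL_2\times\GL_2$ automorphic forms}, Math. Nachr. \textbf{296} (2023), 2366--2394.

\bibitem[HY]{HY} P. Humphries and L. Yang, \emph{Rankin--Selberg subconvexity via spectral reciprocity}, arXiv:2606.11451.

\bibitem[Iw]{Iw} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Grad. Stud. Math. 53, Amer. Math. Soc., 2002.

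\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Colloq. Publ. 53, Amer. Math. Soc., 2004.

\bibitem[KS]{KS} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix 2 to H. Kim, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem[KMV]{KMV} E. Kowalski, Ph. Michel and J. VanderKam, \emph{Rankin--Selberg $L$-functions in the level aspect}, Duke Math. J. \textbf{114} (2002), 123--191.

\bibitem[Mia]{Mia} X. Miao, \emph{Spectral reciprocity for the first moment of triple product $L$-functions and applications}, arXiv:2501.10418.

\bibitem[MV]{MV} Ph. Michel and A. Venkatesh, \emph{The subconvexity problem for $\GL_2$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{111} (2010), 171--271.

\bibitem[Miy]{Miy} T. Miyake, \emph{Modular forms}, Springer, 1989.

\bibitem[SZ]{SZ} C. Shao and H. Zhang, \emph{Hybrid subconvexity bounds for twists of $\GL_2\times\GL_2$ $L$-functions}, arXiv:2502.05611.

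\bibitem[S]{S} Q. Sun, \emph{Bounds for $\GL_2\times\GL_2$ $L$-functions in the depth aspect}, Manuscripta Math. \textbf{174} (2024), 429--451.

\bibitem[V]{V} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. (2) \textbf{172} (2010), 989--1094.

\bibitem[Y]{Y} M. P. Young, \emph{Explicit calculations with Eisenstein series}, J. Number Theory \textbf{199} (2019), 1--48.

\bibitem[Za]{Za} R. Zacharias, \emph{Periods and reciprocity II}, arXiv:1912.01512.

\bibitem[Zh]{Zh} T. Zhu, \emph{Subconvexity for $\GL_2\times\GL_2$ $L$-functions in the depth aspect}, arXiv:2502.18727.

\end{thebibliography}
\end{document}
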